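% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\NoBlackBoxes
\define\tr{\operatorname{tr}}
\define\Ad{\operatorname{Ad}}
\define\vol{\operatorname{vol}}
\topmatter
\title On two character formulas of Kim and Lusztig\endtitle
\endtopmatter
\document

\head 1. Introduction\endhead
\subhead 1.1\endsubhead
Let $K$ be a nonarchimedean local field of any characteristic, with valuation ring $\Cal O$, maximal ideal $\frak p$ and residue field of order $q$, a power of a prime $p$. Let $G$ be a split, semisimple, almost simple group over $K$. For an irreducible admissible complex representation $V$ of $G(K)$, let $\phi_V$ be its Harish-Chandra character, a locally constant function on the set $G(K)_{rs}$ of regular semisimple elements.

The main results of Kim and Lusztig's paper \cite{KL1} are two formulas for $\phi_V$ at very regular elements (see 1.2):

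(a) the character of the Steinberg representation $\bold S$ at such an element is an explicit power of $q$ with an explicit sign \cite{KL1, 2.2, 3.2, 3.4};

(b) if $V$ has nonzero Iwahori fixed vectors and the element is split, the character value is a normalized trace in a module over the affine Hecke algebra, provided that $K$ has characteristic zero and $p$ is large \cite{KL1, 4.3}.

This paper gives short proofs of (a) (see Theorem 2.2) and of (b) (see Theorem 3.3). Neither proof needs a hypothesis on $K$ or $p$.

In \cite{KL1}, (a) is derived from the classical expression of $\phi_{\bold S}$ as an alternating sum. Split elements are treated by a calculation in the Weyl group, compact elements by an Euler characteristic, and the remaining ones by Casselman's theorem on Jacquet modules \cite{C2} and a proposition of Rodier \cite{R}. We start from the same sum and borrow the use of the Euler characteristic. By first expanding a product, we treat all elements at once and need neither \cite{C2} nor \cite{R}. Similar sums over facets occur in the Witt identities for hyperplane arrangements, see \cite{AM, Ch.~7}.

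The proof of (b) in \cite{KL1} uses the theorem of Adler and Korman \cite{AK} on the domain of constancy of $\phi_V$, an infinite sequence of conjugations, and the uniqueness of cuspidal support. The first of these rests on DeBacker's homogeneity theorem and accounts for the hypothesis on $K$. Domains of constancy in all characteristics were obtained by Meyer and Solleveld \cite{MS} from resolutions on the building, and are used in the sequel \cite{KL2}. So the point of our proof is less the removal of the hypothesis than the removal of all these tools. It uses the Bruhat decomposition and the standard filtration of an Iwahori subgroup, and consists of one lemma (Lemma 4.3).

Two ideas in that proof are old. Splitting a character into partial traces, which vanish at $g$ unless $g$ intertwines the corresponding type, is a method of Howe \cite{Ho} and Harish-Chandra \cite{H3}; it is also the starting point of \cite{Ko} and \cite{AK}. Comparing two types in an irreducible representation through a double coset decomposition is familiar from \cite{MP1}. What we observe is that, for the Iwahori filtration, these two remarks already dispose of every nontrivial partial trace.

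\subhead 1.2\endsubhead
Let $v$ be the valuation of $K$ with $v(K^*)=\bold Z$. We extend it to a separable closure of $K$ and set $|a|=q^{-v(a)}$. Let $\gamma\in G(K)_{rs}$, let $T'$ be the unique maximal torus containing $\gamma$, and let $R'$ be the set of roots of $T'$. Following \cite{KL1}, $\gamma$ is called {\it very regular} if $T'$ splits over an unramified extension of $K$ and $|1-\alpha(\gamma)|\ge1$ for all $\alpha\in R'$. The ultrametric inequality then gives
$$|1-\alpha(\gamma)|=\max(1,|\alpha(\gamma)|)\qquad(\alpha\in R').\tag a$$
This is the only property of very regular elements that we use.

\subhead 1.3\endsubhead {\it Notation.}
Let $T$ be a $K$-split maximal torus of $G$, with character group $X$, cocharacter group $Y$ and pairing $\langle,\rangle:Y\times X\to\bold Z$. Let $R\subset X$ be the root system, $R^+$ a positive system and $2\rho$ the sum of the positive roots. Let $Y^+$ be the set of dominant cocharacters. For $y\in Y$ put
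$$T(K)_y=\{t\in T(K);\ v(\lambda(t))=\langle y,\lambda\rangle\text{ for all }\lambda\in X\}.$$
This is a coset of the maximal compact subgroup $T(K)_0$ of $T(K)$. We fix a Chevalley system of root homomorphisms $x_\alpha:K\to G(K)$, $\alpha\in R$. Thus $tx_\alpha(a)t^{-1}=x_\alpha(\alpha(t)a)$ for $t\in T(K)$.

\head 2. Calculation of $\phi_{\bold S}$ at very regular elements\endhead
\subhead 2.1\endsubhead
Let $\gamma\in G(K)_{rs}$ and let $T',R'$ be as in 1.2. Let $A'$ be the maximal $K$-split subtorus of $T'$ and put $\epsilon=(-1)^{\dim T-\dim A'}$.

Let $\Cal P$ be the set of parabolic $K$-subgroups of $G$ containing $T'$. For $P\in\Cal P$ let $M$ be the Levi subgroup of $P$ containing $T'$, and let $A_P$ be the maximal $K$-split central torus of $M$. Write $\frak g,\frak m,\frak n$ for the Lie algebras of $G$, of $M$ and of the unipotent radical of $P$, and put
$$\delta_P(\gamma)=|\det(\Ad(\gamma)|_{\frak n})|,\qquad
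D_P(\gamma)=|\det(1-\Ad(\gamma)|_{\frak g/\frak m})|.$$
The classical formula for the Steinberg character (\cite{H1}, \cite{C1}), which is also the starting point of \cite{KL1}, reads
$$\phi_{\bold S}(\gamma)=(-1)^{\dim T}\sum_{P\in\Cal P}(-1)^{\dim A_P}\delta_P(\gamma)^{1/2}D_P(\gamma)^{-1/2}.\tag a$$

Let $\frak H$ be the real vector space spanned by the cocharacters of $A'$. It is the Galois fixed part of the analogous space for $T'$. The signs ($+$, $0$ or $-$) of the roots $\alpha\in R'$ partition $\frak H$ into facets. Recall the standard bijection between these facets and $\Cal P$: if $F$ corresponds to $P$, then the roots in $\frak n$ are those positive on $F$, the roots in $\frak m$ are those vanishing on $F$, and $\dim F=\dim A_P$.

Define $y_\gamma$ by $\langle y_\gamma,\lambda\rangle=v(\lambda(\gamma))$ for all characters $\lambda$ of $T'$. Since $\gamma$ is $K$-rational, $y_\gamma$ is Galois fixed, so $y_\gamma\in\frak H$. Let $P_\gamma\in\Cal P$ correspond to the facet of $y_\gamma$. This is the parabolic subgroup attached to $\gamma$ in \cite{C2}; the roots in its unipotent radical form the set
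$$R'_\gamma=\{\alpha\in R';\ \langle y_\gamma,\alpha\rangle>0\}=\{\alpha\in R';\ |\alpha(\gamma)|<1\}.$$

\proclaim{Theorem 2.2} If $\gamma$ is very regular, then $\phi_{\bold S}(\gamma)=\epsilon\,\delta_{P_\gamma}(\gamma)$.
\endproclaim

\subhead 2.3\endsubhead
This is \cite{KL1, Corollary 3.4}. Note that $\delta_{P_\gamma}(\gamma)=\prod_{\alpha\in R'_\gamma}|\alpha(\gamma)|$ is at most $1$ and is the absolute value of an element of $K^*$, so it equals $q^{-n}$ for an integer $n\ge0$. If $\gamma\in T(K)_y$ with $y\in Y^+$, the theorem gives $\phi_{\bold S}(\gamma)=q^{-\langle y,2\rho\rangle}$. If $\gamma$ is compact, it gives $\phi_{\bold S}(\gamma)=\epsilon$. These two cases are Theorems 2.2 and 3.2 of \cite{KL1}.

\subhead 2.4\endsubhead
We prove Theorem 2.2. For $E\subset R'$ let $C_E$ be the set of points of $\frak H$ at which all roots in $E$ are positive (so $C_\emptyset=\frak H$). It is open, convex and a union of facets. If $C_E\ne\emptyset$, we have Euler's relation
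$$\sum_{F\subset C_E}(-1)^{\dim F}=(-1)^{\dim A'}.\tag a$$
(Subdivide $C_E$ by one root at a time. On a relatively open convex piece of dimension $k$, a root either has constant sign or cuts it into three such pieces, of dimensions $k,k-1,k$. In both cases the alternating sum is unchanged.)

Put $z_\alpha=|1-\alpha(\gamma)^{-1}|^{-1}$, and let $F$ correspond to $P$. For each root $\alpha$ in $\frak n$, the pair $\pm\alpha$ contributes $|\alpha(\gamma)|$ to $\delta_P(\gamma)$ and $|\alpha(\gamma)|z_\alpha^{-2}$ to $D_P(\gamma)$. Writing $z_\alpha=1+(z_\alpha-1)$ and expanding, we get
$$\delta_P(\gamma)^{1/2}D_P(\gamma)^{-1/2}=\prod_{\alpha>0\text{ on }F}z_\alpha
=\sum_{E\subset R';\,F\subset C_E}\ \prod_{\alpha\in E}(z_\alpha-1).$$
Insert this in 2.1(a) and sum over $F$ first. By (a),
$$\phi_{\bold S}(\gamma)=\epsilon\sum_{E\subset R';\,C_E\ne\emptyset}\ \prod_{\alpha\in E}(z_\alpha-1).\tag b$$

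Now let $\gamma$ be very regular. By 1.2(a) for $-\alpha$ we have $z_\alpha=\min(1,|\alpha(\gamma)|)$. Hence only subsets $E$ of $R'_\gamma$ contribute to (b). All of these occur in the sum, because $y_\gamma\in C_E$. The sum is therefore $\prod_{\alpha\in R'_\gamma}z_\alpha=\delta_{P_\gamma}(\gamma)$. \qed

\subhead 2.5\endsubhead
The following remark is not needed later. Formula 2.4(b) holds for every $\gamma\in G(K)_{rs}$. Let $Z=\{\alpha\in R';\ |1-\alpha(\gamma)|<1\}$. Then $z_\alpha>1$ on $Z$, $z_\alpha=|\alpha(\gamma)|$ on $R'_\gamma$, and $z_\alpha=1$ elsewhere. The roots in $Z$ vanish at $y_\gamma$. By adding a large multiple of $y_\gamma$ we see that, for $E\subset Z\cup R'_\gamma$, the set $C_E$ is nonempty if and only if $C_{E\cap Z}$ is. Hence
$$\epsilon\,\phi_{\bold S}(\gamma)=\delta_{P_\gamma}(\gamma)\sum_{E\subset Z;\,C_E\ne\emptyset}\ \prod_{\alpha\in E}(z_\alpha-1)\ \ge\ \delta_{P_\gamma}(\gamma).$$
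This recovers Rodier's theorem \cite{R} that $\phi_{\bold S}$ has no zeros on $G(K)_{rs}$.

\head 3. Iwahori spherical representations\endhead
\subhead 3.1\endsubhead
Let $B$ be the Iwahori subgroup generated by $T(K)_0$ and the groups $x_\alpha(\Cal O)$, $x_{-\alpha}(\frak p)$ for $\alpha\in R^+$. Let $N$ be the normalizer of $T$ in $G(K)$. We use two facts from \cite{IM} (see also \cite{BT}):

(a) $G(K)=BNB$;

(b) if $y\in Y^+$ and $t\in T(K)_y$, then $\sharp(BtB/B)=q^{\langle y,2\rho\rangle}$.

\noindent
We normalize the Haar measure by $\vol(B)=1$. The affine Hecke algebra $H$ is the convolution algebra of compactly supported $B$-biinvariant functions on $G(K)$. For $t\in T(K)_y$ the double coset $BtB$ depends only on $y$; let $\frak T_y\in H$ be its characteristic function.

\subhead 3.2\endsubhead
Let $(V,\sigma)$ be an irreducible admissible representation of $G(K)$ with $V^B\ne0$. A locally constant, compactly supported function $f$ acts on $V$ by the finite rank operator $\sigma_f=\int f(g)\sigma(g)\,dg$. In this way $V^B$ becomes an $H$-module. By definition, $\phi_V$ is the locally constant function on the open set $G(K)_{rs}$ such that
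$$\tr(\sigma_f)=\int f(g)\phi_V(g)\,dg\tag a$$
whenever $f$ is supported in $G(K)_{rs}$; see \cite{H2}. (Its existence near the elements considered below also follows from our proof, see 4.5.)

\proclaim{Theorem 3.3} For $y\in Y^+$ and any very regular $t\in T(K)_y$,
$$\phi_V(t)=q^{-\langle y,2\rho\rangle}\tr(\frak T_y,V^B).$$
\endproclaim

For $K$ of characteristic zero and $p$ large this is \cite{KL1, Theorem 4.3}; the general case is stated there as an expectation. As noted there, following Bezrukavnikov and Varma, the case of strictly dominant $y$ also follows from \cite{C2}.

\head 4. Proof of Theorem 3.3\endhead
\subhead 4.1\endsubhead
We recall the standard filtration $B=B_0\supset B_1\supset\cdots$. Let $h$ be the Coxeter number of $R$ and $\operatorname{ht}(\alpha)$ the height of a root $\alpha$. For $n\ge0$ put
$$\frak a_{\alpha,n}=\{a\in K;\ hv(a)+\operatorname{ht}(\alpha)\ge n\},$$
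an ideal of $\Cal O$. For $n\ge1$ let $B_n$ be generated by the groups $x_\alpha(\frak a_{\alpha,n})$, $\alpha\in R$, and the elements $\mu(1+a)$ with $\mu\in Y$, $hv(a)\ge n$. This is the Moy--Prasad subgroup of depth $n/h$ at the point where every simple root takes the value $1/h$. The following properties hold for any $K$ (\cite{BT, 6.4}, \cite{MP1}, \cite{MP2}).

(a) The $B_n$ are open and normal in $B$ and form a basis of neighbourhoods of $1$. Moreover $B=B_1T(K)_0$.

(b) For $n\ge0$ we have $[B_1,B_n]\subset B_{n+1}$, and $B_n/B_{n+1}$ is a finite abelian group.

(c) For $n\ge0$, $B_n$ is generated by $B_n\cap T(K)_0$ and the groups $x_\alpha(\frak a_{\alpha,n})$.

\subhead 4.2\endsubhead
Let $n\ge0$. For a character $\psi:B_n/B_{n+1}\to\bold C^*$ consider the finite rank idempotent
$$e_\psi=\vol(B_n)^{-1}\int_{B_n}\psi(b)^{-1}\sigma(b)\,db.$$
For the trivial character we denote it by $p_n$; this is the projection onto $V^{B_n}$. We have
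$$\sigma(b)e_\psi=e_\psi\sigma(b)=\psi(b)e_\psi\qquad(b\in B_n),\tag a$$
and, by orthogonality of the characters of $B_n/B_{n+1}$,
$$p_{n+1}=p_n+\sum_{\psi\ne1}e_\psi.\tag b$$
By 4.1(b), conjugation by $B_1$ fixes $\psi$. Hence $e_\psi$ commutes with $\sigma(B_1)$.

\proclaim{Lemma 4.3} Let $t\in T(K)$ be very regular, let $n\ge0$ and let $\psi$ be a nontrivial character of $B_n/B_{n+1}$. Then $e_\psi\sigma(t)e_\psi=0$.
\endproclaim

\noindent{\it Proof.}
By 4.1(c), $\psi$ is nontrivial on $B_n\cap T(K)_0$ or on some $x_\alpha(\frak a_{\alpha,n})$.

In the first case, 4.2(a) shows that $e_\psi$ kills every vector fixed by $T(K)_0$. We have $G(K)=B_1NB$ by 3.1(a) and 4.1(a). Since $V^B$ generates $V$, the vectors $\sigma(b)\sigma(w)\xi$ with $b\in B_1$, $w\in N$, $\xi\in V^B$ span $V$. As $w$ normalizes $T(K)_0$, the vector $\sigma(w)\xi$ is fixed by $T(K)_0$. Therefore
$$e_\psi\sigma(b)\sigma(w)\xi=\sigma(b)e_\psi\sigma(w)\xi=0,$$
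so that $e_\psi=0$.

In the second case, choose $c\in\frak a_{\alpha,n}$ with $\psi(x_\alpha(c))\ne1$ and put $a=c/(\alpha(t)-1)$. By 1.2(a), both $|a|$ and $|\alpha(t)a|$ are at most $|c|$. Hence $u=x_\alpha(a)$ and $u'=tut^{-1}=x_\alpha(\alpha(t)a)$ both lie in $B_n$. Since $u'=ux_\alpha(c)$, we have $\psi(u')\ne\psi(u)$. On the other hand, by 4.2(a),
$$\psi(u)\,e_\psi\sigma(t)e_\psi=e_\psi\sigma(tu)e_\psi=e_\psi\sigma(u't)e_\psi=\psi(u')\,e_\psi\sigma(t)e_\psi.$$
The lemma follows. \qed

\subhead 4.4\endsubhead
Let $y,t$ be as in Theorem 3.3. For $\psi\ne1$ the lemma gives $\tr(\sigma(t)e_\psi)=\tr(e_\psi\sigma(t)e_\psi)=0$. By 4.2(b) we conclude:

(a) {\it $\tr(\sigma(t)p_n)$ does not depend on $n\ge0$.}

\noindent
For large $n$, the coset $tB_n$ lies in $G(K)_{rs}$ and $\phi_V$ is constant on it. Applying 3.2(a) to its characteristic function gives $\tr(\sigma(t)p_n)=\phi_V(t)$.

For $n=0$, the operator $p_0\sigma(t)p_0$ is the average of $\sigma$ over $BtB$. By 3.1(b) it equals $q^{-\langle y,2\rho\rangle}\sigma_{\frak T_y}$, and its image lies in $V^B$. Thus
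$$\tr(\sigma(t)p_0)=\tr(p_0\sigma(t)p_0)=q^{-\langle y,2\rho\rangle}\tr(\frak T_y,V^B).$$
Theorem 3.3 now follows from (a). \qed

\subhead 4.5\endsubhead
The constancy of the character, which is an input in \cite{KL1}, is a by-product here. Let $g=tb$ with $b\in B_1$. For $\psi\ne1$ we have $e_\psi\sigma(g)e_\psi=e_\psi\sigma(t)e_\psi\sigma(b)=0$, and also $\sigma(g)p_0=\sigma(t)p_0$. As in 4.4 it follows that $\tr(\sigma(g)p_n)=\tr(\sigma(t)p_0)$ for all $n$. The characteristic functions of the cosets $gB_n$ ($g\in tB_1$, $n\ge1$) span the locally constant functions on $tB_1$. Hence on all of $tB_1$ the distribution $f\mapsto\tr(\sigma_f)$ is given by the constant in Theorem 3.3.

Irreducibility was used only to know that $V^B$ generates $V$. So the same conclusion holds for every admissible representation generated by its $B$-fixed vectors.

\widestnumber\key{MP2}
\Refs
\ref\key{AK}\by J. Adler and J. Korman\paper The local character expansion near a tame, semisimple element\jour Amer. J. Math.\vol129\yr2007\pages381--403\endref
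\ref\key{AM}\by M. Aguiar and S. Mahajan\book Topics in hyperplane arrangements\bookinfo Math. Surveys Monogr. 226\publ Amer. Math. Soc.\yr2017\endref
\ref\key{BT}\by F. Bruhat and J. Tits\paper Groupes r\'eductifs sur un corps local, I\jour Publ. Math. IHES\vol41\yr1972\pages5--251\endref
\ref\key{C1}\by W. Casselman\paper The Steinberg character as a true character\jour Proc. Sympos. Pure Math.\vol26\yr1973\pages413--417\endref
\ref\key{C2}\bysame\paper Characters and Jacquet modules\jour Math. Ann.\vol230\yr1977\pages101--105\endref
\ref\key{H1}\by Harish-Chandra\paper Harmonic analysis on reductive $p$-adic groups\jour Proc. Sympos. Pure Math.\vol26\yr1973\pages167--192\endref
\ref\key{H2}\bysame\paper A submersion principle and its applications\jour Proc. Indian Acad. Sci. Math. Sci.\vol90\yr1981\pages95--102\endref
\ref\key{H3}\bysame\book Admissible invariant distributions on reductive $p$-adic groups\bookinfo Univ. Lecture Ser. 16\publ Amer. Math. Soc.\yr1999\endref
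\ref\key{Ho}\by R. Howe\paper Some qualitative results on the representation theory of $Gl_n$ over a $p$-adic field\jour Pacific J. Math.\vol73\yr1977\pages479--538\endref
\ref\key{IM}\by N. Iwahori and H. Matsumoto\paper On some Bruhat decomposition and the structure of the Hecke rings of $\frak p$-adic Chevalley groups\jour Publ. Math. IHES\vol25\yr1965\pages5--48\endref
\ref\key{KL1}\by J.-L. Kim and G. Lusztig\paper On the Steinberg character of a semisimple $p$-adic group\jour Pacific J. Math.\vol265\yr2013\pages499--509\finalinfo Numbering as in arXiv:1204.4712\endref
\ref\key{KL2}\bysame\paper On the characters of unipotent representations of a semisimple $p$-adic group\jour Represent. Theory\vol17\yr2013\pages426--441\endref
\ref\key{Ko}\by J. Korman\paper On the local constancy of characters\jour J. Lie Theory\vol15\yr2005\pages561--573\endref
\ref\key{MS}\by R. Meyer and M. Solleveld\paper Characters and growth of admissible representations of reductive $p$-adic groups\jour J. Inst. Math. Jussieu\vol11\yr2012\pages289--331\endref
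\ref\key{MP1}\by A. Moy and G. Prasad\paper Unrefined minimal $K$-types for $p$-adic groups\jour Invent. Math.\vol116\yr1994\pages393--408\endref
\ref\key{MP2}\bysame\paper Jacquet functors and unrefined minimal $K$-types\jour Comment. Math. Helv.\vol71\yr1996\pages98--121\endref
\ref\key{R}\by F. Rodier\paper Sur le caract\`ere de Steinberg\jour Compositio Math.\vol59\yr1986\pages147--149\endref
\endRefs
\enddocument
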